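\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\dr}{\mathtt{d}}
\DeclareMathOperator{\re}{Re}

\title{{\normalsize\textbf{A SHORT PROOF OF THE SERIES FOR THE MOMENTS OF\\
EXPONENTIAL FUNCTIONALS OF SUBORDINATORS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
Barker and Savov expanded the complex moments of $\int_0^te^{-X_s}ds$, where $X$
is a subordinator, in a series of Bernstein-gamma functions, under a regularity
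condition on the Laplace exponent. We give a short proof, which consists of a
finite partial fraction decomposition and one bound on its residues, obtained
from log-convexity. The regularity condition turns out to be unnecessary: the
series is valid whenever the Laplace exponent is unbounded, and this is sharp.
The same argument gives a modified series for bounded exponents, as well as the
infinite convolution formula of Barker and Savov.

\paragraph{Keywords:} Subordinators; Exponential functionals; Bernstein-gamma
functions; Partial fractions

\section{Introduction, Background and Motivation}

Replacing the factor $z$ in the recurrence $\Gamma(z+1)=z\Gamma(z)$ by a
Bernstein function $\phi(z)$ leads to the Bernstein-gamma function $W_\phi$.
When $\phi$ is the Laplace exponent of a possibly killed subordinator $X$, such
functions describe the moments of $I_\phi(t)=\int_0^te^{-X_s}ds$. Write
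$\phi_{(k)}(w)=\phi(w+k)-\phi(k)$. Barker and Savov \cite[Theorem 2.14]{bs21}
proved that, for $\re z>0$ and $t\in(0,\infty]$,
\begin{equation}\label{series}
\Eb[I_\phi^z(t)]=\frac{\Gamma(z+1)}{W_\phi(z+1)}
-\sum_{k=1}^\infty
\frac{\prod_{j=1}^{k}[\phi(z+j)-\phi(k)]}{\prod_{j=1}^{k-1}[\phi(j)-\phi(k)]}\,
\frac{e^{-\phi(k)t}}{\phi(k)}\,\frac{\Gamma(z+1)}{W_{\phi_{(k)}}(z+1)},
\end{equation}
provided that the lower Matuszewska index of $\phi'$ exceeds $-1$. We give a
short proof of \eqref{series} which covers every $\phi$ with
$\phi(\infty)=\infty$.

The case $t=\infty$ is well understood \cite{by01,cpy97,hy13,ps18}, and the
integer moments for finite $t$ were computed by Salminen and Vostrikova
\cite{sv18}. The proof of \eqref{series} in \cite{bs21} writes the Laplace
transform in $t$ as an infinite product and inverts it factor by factor. The
resulting convolutions of hypergeometric series are evaluated by induction, with
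the help of Vandermonde determinants, and the passage to the limit relies on a
Stirling-type representation of Bernstein-gamma functions. Palmowski, Sariev and
Savov \cite[Theorem 2.10]{pss24} weakened the hypothesis to
\[
\phi(\infty)=\infty,\qquad \lim_{x\to\infty}x^2\phi'(x)=\infty,\qquad
\limsup_{x\to\infty}\frac{\phi'(x)}{\phi'(2x)}<\infty,
\]
and they also treated moments with negative real part, which are not considered
here. Their proof has the same steps as that of \cite{bs21}, with finer
estimates. We know of no other proof; see \cite{ms25} for a survey of the area.

From \cite{bs21} we keep the plan of truncating the product and using dominated
convergence. Two observations make it short. First, the truncated product is a
rational function times a single power, so partial fractions invert it at once.
Second, the divided difference $(\phi(w)-\phi(k))/(w-k)$ is the Laplace
transform of a positive measure, and hence log-convex in $w$. As in the
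Bohr--Mollerup argument, this compares a shift by $\re z$ with a shift by $1$,
after which the product defining the $k$th residue telescopes. The outcome is
the bound $C\phi'(k)/\phi(k)^{1+\re z}$, which is summable for every
non-constant $\phi$. The same expression occurs in \cite[Section 2.4]{pss24},
multiplied by an exponential correction that is controlled there by the
regularity assumptions.

Section \ref{sec:main} contains the definitions and the statements. In Section
\ref{sec:bg} we reprove two known formulae for $W_\phi$, so that the only fact
about these functions taken from the literature is that they are well defined.
The theorems are proved in Section \ref{sec:exp}, and the bound on the residues
in Section \ref{sec:aux}.

\section{Main Results}\label{sec:main}

\subsection{Preliminary Definitions and Notation}

\begin{definition}
The class $\Bc$ of Bernstein functions consists of the functions
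\[
\phi(z)=\phi(0)+\dr z+\int_{(0,\infty)}(1-e^{-zy})\,\Pi(dy),\qquad \re z\ge0,
\]
with $\phi(0),\dr\ge0$ and $\Pi$ a positive measure such that
$\int\min\{1,y\}\,\Pi(dy)<\infty$.
\end{definition}

Differentiation gives
\begin{equation}\label{deriv}
\phi'(w)=\int_{[0,\infty)}e^{-wy}\,\big(\dr\,\delta_0(dy)+y\,\Pi(dy)\big),
\qquad\re w>0.
\end{equation}
Thus, unless it vanishes identically, $\phi$ is positive, non-decreasing and
concave on $(0,\infty)$, and so
\begin{equation}\label{ratio}
1\le\frac{\phi(x+1)}{\phi(x)}\le1+\frac1x,\qquad x>0.
\end{equation}
A non-constant $\phi$ is strictly increasing. In that case $\phi_{(k)}$ is a
non-zero Bernstein function for each $k\ge1$, with drift $\dr$ and L\'evy
measure $e^{-ky}\Pi(dy)$.

\begin{definition}
For non-zero $\phi\in\Bc$, the Bernstein-gamma function $W_\phi$ is the function
of the form $W_\phi(z)=\Eb[Y_\phi^{z-1}]$, $\re z>0$, with $Y_\phi$ a positive
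random variable, that satisfies $W_\phi(z+1)=\phi(z)W_\phi(z)$. It exists and is
unique, see \cite[Section 4]{ps18}.
\end{definition}

\begin{definition}
Given $\phi\in\Bc$, let $X$ be the subordinator with
$\Eb[e^{-zX_s}]=e^{-s\phi(z)}$, $\re z>0$, which is sent to $+\infty$ at rate
$\phi(0)$. Its exponential functional is $I_\phi(t)=\int_0^te^{-X_s}ds$,
$t\in(0,\infty]$.
\end{definition}

We write $\gamma(z,u)=\int_0^ux^{z-1}e^{-x}dx$ for $u\in[0,\infty]$. Then
$\gamma(z,\infty)=\Gamma(z)$ and $|\gamma(z,u)|\le\Gamma(\re z)$.

\subsection{Bernstein-Gamma Functions and their Gauss Type Approximation}

The following two formulae are known. For real $z$ and no killing, the limit
formula is \cite[Theorem 2.3]{hy13}, see also \cite{w97}. For the general case
of both see \cite{bs21,ps18}.

\begin{proposition}\label{prop:known}
Let $\re z>0$. For every non-zero $\psi\in\Bc$ we have $W_\psi(z+1)\ne0$ and
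\begin{equation}\label{gauss}
\frac1{W_\psi(z+1)}=\lim_{n\to\infty}\psi(n+1)^{-z}
\prod_{j=1}^n\frac{\psi(z+j)}{\psi(j)}.
\end{equation}
For every $\phi\in\Bc$ and $q>0$,
\begin{equation}\label{laplace}
\int_0^\infty e^{-qt}\,\Eb[I_\phi^z(t)]\,dt
=\frac{\Gamma(z+1)}{q\,W_{q+\phi}(z+1)}.
\end{equation}
\end{proposition}

\subsection{Applications to Exponential Functionals up to a Finite Time}

For non-constant $\phi\in\Bc$ and $\re z>0$, put $\lambda_0=0$,
$b_0=1/W_\phi(z+1)$ and, for $k\ge1$,
\[
\lambda_k=\phi(k),\qquad
b_k=-\frac{\prod_{j=1}^{k}[\phi(z+j)-\phi(k)]}{\prod_{j=1}^{k-1}[\phi(j)-\phi(k)]}\,
\frac1{\phi(k)\,W_{\phi_{(k)}}(z+1)}.
\]
The right-hand side of \eqref{series} is then
$\Gamma(z+1)\sum_{k\ge0}b_ke^{-\lambda_kt}$.

\begin{theorem}\label{thm:main}
Let $\phi\in\Bc$ be non-constant and let $\re z>0$. Then
$\sum_{k\ge0}|b_k|<\infty$ and
\begin{equation}\label{general}
\Eb[I_\phi^z(t)]=z\sum_{k=0}^\infty b_k\,e^{-\lambda_kt}\,
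\gamma\big(z,[\phi(\infty)-\lambda_k]t\big),\qquad t\in(0,\infty).
\end{equation}
If $\phi(\infty)=\infty$, then \eqref{series} holds for all $t\in(0,\infty]$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 2.14]{bs21}. Indeed, the index
condition imposed there provides $\beta>-1$ and $C>0$ such that
$\liminf_{x\to\infty}\phi'(sx)/\phi'(x)\ge Cs^\beta$ for every $s>1$. Fix $s>1$
with $Cs^{1+\beta}>1$. Then $s\phi'(sx)\ge\phi'(x)>0$ for all $x$ beyond some
$x_0>0$. The increments of $\phi$ over the intervals $[s^mx_0,s^{m+1}x_0]$ are
therefore positive and non-decreasing in $m$, so $\phi(\infty)=\infty$.
\end{remark}

\begin{remark}
For non-integer $z$, the condition $\phi(\infty)=\infty$ is also necessary for
\eqref{series} to hold for all $t>0$. If $\phi$ is bounded, then
$\sum b_ke^{-\lambda_kt}$ is an entire function of $t$. On the other hand,
$\Eb[I^z_\phi(t)]/t^z\to1$ as $t\downarrow0$ by bounded convergence. An entire
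function can behave like this only if $z$ is an integer.
\end{remark}

The proof also yields the convolution formula \cite[Theorem 2.12]{bs21}. With
$(z)^{(m)}=z(z+1)\cdots(z+m-1)$, define complex measures on $[0,\infty)$ by
\[
\nu_k(dt)=\delta_0(dt)+e^{-\phi(k)t}\sum_{m=0}^\infty
\frac{(z)^{(m)}[\phi(k)-\phi(k+1)]^m}{(m!)^2}
\Big(mt^{m-1}+[\phi(z+k)-\phi(k)]\,t^m\Big)dt .
\]

\begin{theorem}\label{thm:conv}
For all $\phi\in\Bc$, $\re z>0$ and $t\in(0,\infty)$,
\begin{equation}\label{conv}
\Eb[I_\phi^z(t)]=\lim_{n\to\infty}
\big(1*zt^{z-1}e^{-\phi(1)t}*\nu_1*\cdots*\nu_n\big)(t).
\end{equation}
\end{theorem}

\section{Proofs for Bernstein-Gamma Functions}\label{sec:bg}

\begin{proof}[Proof of Proposition \ref{prop:known}]
Let $Y$ be any positive random variable for which $M(w)=\Eb[Y^w]$ is finite and
satisfies
\begin{equation}\label{rec}
M(w+1)=\psi(w+1)M(w),\qquad\re w\ge0.
\end{equation}
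Let $Y_n$ have the law of $Y/\psi(n+1)$ under the probability measure
$Y^n\,d\Pb/M(n)$. Then
\begin{equation}\label{tilt}
\Eb[Y_n^w]=\frac{M(n+w)}{M(n)\,\psi(n+1)^w}
=M(w)\,\psi(n+1)^{-w}\prod_{j=1}^n\frac{\psi(w+j)}{\psi(j)}.
\end{equation}
For a positive integer $w=m$, the middle expression is
$\psi(n+1)\cdots\psi(n+m)/\psi(n+1)^m$, which tends to $1$ by \eqref{ratio}.
The cases $m=1,2$ show that $Y_n\to1$ in probability, and any $m>\re z$ shows
that the variables $Y_n^z$ are uniformly integrable. Hence $\Eb[Y_n^z]\to1$. By
\eqref{tilt}, $M(z)\neq0$ and $1/M(z)$ equals the limit in \eqref{gauss}. Taking
$Y=Y_\psi$ proves the first claim.

For \eqref{laplace} we use the moment recursion of \cite{cpy97} and the
factorisation of the exponential law of \cite{by01}. Let $e_q$ be an exponential
time of rate $q$, independent of $X$, and put $J=I_\phi(e_q)\in(0,e_q]$. The
left-hand side of \eqref{laplace} is $\Eb[J^z]/q$. Let $\widetilde X$ be $X$
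killed at $e_q$, which has exponent $q+\phi$, and let $\zeta$ be its lifetime.
For $\re w\ge0$,
\[
J^{w+1}=(w+1)\int_0^\zeta e^{-\widetilde X_s}
\Big(\int_s^\infty e^{-\widetilde X_u}du\Big)^{w}ds .
\]
On $\{s<\zeta\}$ the inner integral is $e^{-\widetilde X_s}$ times a copy of $J$
that is independent of the path up to time $s$. Taking expectations, we obtain
\[
\Eb[J^{w+1}]=\frac{w+1}{q+\phi(w+1)}\,\Eb[J^w].
\]
So, if $Y_{q+\phi}$ is independent of $J$, the product $JY_{q+\phi}$ satisfies
\eqref{rec} with $\psi(w)=w$. A standard exponential variable does too, and we
have just seen that \eqref{rec} determines $M(z)$. Thus
$\Eb[J^z]\,W_{q+\phi}(z+1)=\Gamma(z+1)$.
\end{proof}

\section{Proofs for Exponential Functionals of Subordinators}\label{sec:exp}

Let $\phi\in\Bc$ be non-constant and let $a=\re z>0$. The numbers
$\lambda_0,\lambda_1,\dots$ are distinct, so we have the partial fraction
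decomposition
\begin{equation}\label{pf}
\frac1q\prod_{j=1}^n\frac{q+\phi(z+j)}{q+\phi(j)}
=\sum_{k=0}^n\frac{r_{n,k}}{q+\lambda_k},\qquad
r_{n,k}=\frac{\prod_{1\le j\le n}[\phi(z+j)-\lambda_k]}
{\prod_{0\le j\le n,\,j\ne k}[\lambda_j-\lambda_k]}.
\end{equation}
Put $b_{n,k}=r_{n,k}\,(\lambda_{n+1}-\lambda_k)^{-z}$. The one estimate that we
need is the following, which is proved in Section \ref{sec:aux}.

\begin{lemma}\label{lem:key}
There is $C<\infty$, depending only on $\phi$ and $z$, such that
\[
|b_{n,k}|\le C\,\frac{\phi'(k)}{\phi(k)^{1+a}}\qquad\text{for all }1\le k\le n.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{gauss} with $\psi=\phi$, we have $b_{n,0}\to b_0$. For $k\ge1$,
separating the factors with $j>k$ gives
\[
b_{n,k}=-\frac{\prod_{j=1}^{k}[\phi(z+j)-\phi(k)]}
{\phi(k)\prod_{j=1}^{k-1}[\phi(j)-\phi(k)]}\;
\phi_{(k)}(n-k+1)^{-z}\prod_{i=1}^{n-k}\frac{\phi_{(k)}(z+i)}{\phi_{(k)}(i)},
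\]
so $b_{n,k}\to b_k$ by \eqref{gauss} with $\psi=\phi_{(k)}$. The bound in Lemma
\ref{lem:key} is summable over $k$, because $\phi'/\phi^{1+a}$ is non-increasing
and its integral over $[1,\infty)$ is at most $\phi(1)^{-a}/a$. Hence
$\sum|b_k|<\infty$, and the right-hand side of \eqref{general}, call it $h(t)$,
is bounded and continuous on $(0,\infty)$. Moreover, the functions
\[
h_n(t)=z\sum_{k=0}^nb_{n,k}\,e^{-\lambda_kt}\,
\gamma\big(z,[\lambda_{n+1}-\lambda_k]t\big)
\]
are uniformly bounded and, by dominated convergence, tend to $h(t)$ for each
$t>0$.

The $k$th term of $h_n$ is $z\,r_{n,k}$ times the convolution of
$e^{-\lambda_kt}$ with $t^{z-1}e^{-\lambda_{n+1}t}$. Therefore, by \eqref{pf},
for $q>0$,
\begin{equation}\label{hn}
\int_0^\infty e^{-qt}h_n(t)\,dt
=\frac{\Gamma(z+1)}{q\,[q+\phi(n+1)]^{z}}
\prod_{j=1}^n\frac{q+\phi(z+j)}{q+\phi(j)} .
\end{equation}
Let $n\to\infty$, using bounded convergence on the left and \eqref{gauss} with
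$\psi=q+\phi$ on the right. Comparing with \eqref{laplace}, we see that $h(t)$
and $\Eb[I_\phi^z(t)]$ have the same Laplace transform. The latter function is
also continuous, and its modulus is at most $t^a$. So the two coincide, which is
\eqref{general}.

If $\phi(\infty)=\infty$, then \eqref{general} is \eqref{series} for finite $t$,
since $z\gamma(z,\infty)=\Gamma(z+1)$. The case $t=\infty$ follows on letting
$t\to\infty$, by monotone convergence for real $z$ and then by dominated
convergence for complex $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
If $\phi$ is constant, then $\nu_k=\delta_0$ and $I_\phi(t)$ is the minimum of
$t$ and the killing time, so both sides of \eqref{conv} equal
$\int_0^tzs^{z-1}e^{-\phi(1)s}ds$. Otherwise, let $q>0$. By \eqref{ratio},
$\phi(k+1)-\phi(k)<q+\phi(k)$. We may thus integrate term by term, with absolute
convergence, and sum the binomial series:
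\[
\int_{[0,\infty)}e^{-qt}\nu_k(dt)
=\frac{q+\phi(z+k)}{q+\phi(k)}\Big(\frac{q+\phi(k+1)}{q+\phi(k)}\Big)^{-z}.
\]
The powers telescope, so the $n$th convolution in \eqref{conv} has Laplace
transform \eqref{hn}. Being continuous, it equals $h_n$, and we have shown that
$h_n(t)\to\Eb[I_\phi^z(t)]$.
\end{proof}

\section{Proof of the Auxiliary Lemma}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Fix $1\le k\le n$ and consider the divided difference
\[
g(w)=\int_0^1\phi'\big((1-u)k+uw\big)\,du,\qquad\re w>0,
\]
for which $\phi(w)-\phi(k)=(w-k)g(w)$ and $g(k)=\phi'(k)$. Substituting this
into \eqref{pf} gives
\begin{equation}\label{factor}
r_{n,k}=-\frac{z\,\phi'(k)}{\phi(k)}\;
\prod_{i=1}^{k-1}\Big(1-\frac zi\Big)\;
\prod_{i=1}^{n-k}\Big(1+\frac zi\Big)\;
\prod_{j=1}^n\frac{g(z+j)}{g(j)} .
\end{equation}
The first two products do not involve $\phi$. From
$|1+x|\le\exp(\re x+|x|^2/2)$, $\sum_{i\ge1}i^{-2}<2$ and
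$|\sum_{i<m}i^{-1}-\ln m|\le1$ we get, with $K=e^{a+|z|^2}$,
\begin{equation}\label{binom}
\prod_{i=1}^{m-1}\Big|1\pm\frac zi\Big|\le K\,m^{\pm a},\qquad m\ge1.
\end{equation}

By \eqref{deriv}, $g$ is the Laplace transform of a non-zero positive measure on
$[0,\infty)$. Hence $|g(z+j)|\le g(a+j)$, and on $(0,\infty)$ the function $g$
is positive, non-increasing and, by H\"older's inequality, log-convex. The slope
of $\ln g$ over $[j,a+j]$ is thus at most its slope over $[a+j,a+j+1]$, so that
\begin{equation}\label{telescope}
\prod_{j=1}^n\frac{|g(z+j)|}{g(j)}
\le\prod_{j=1}^n\Big(\frac{g(a+j+1)}{g(a+j)}\Big)^a
=\Big(\frac{g(a+n+1)}{g(a+1)}\Big)^a
\le\Big(\frac{g(n+1)}{g(a+1)}\Big)^a .
\end{equation}
Now $(n+1-k)\,g(n+1)=\lambda_{n+1}-\lambda_k$. Combining \eqref{factor},
\eqref{binom} and \eqref{telescope}, we find
\[
|b_{n,k}|=\frac{|r_{n,k}|}{(\lambda_{n+1}-\lambda_k)^a}
\le|z|K^2\,\frac{\phi'(k)}{\phi(k)}\,\big(k\,g(a+1)\big)^{-a}.
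\]
Finally, $\phi'$ is non-increasing, so replacing $k$ by $k+a+1$ in the integral
that defines $g(a+1)$ can only decrease it. Therefore
\[
k\,g(a+1)\ge\phi(k+a+1)-\phi(a+1)\ge c\,\phi(k+a+1)\ge c\,\phi(k),
\qquad c=1-\frac{\phi(a+1)}{\phi(a+2)}>0,
\]
and the lemma holds with $C=|z|K^2c^{-a}$.
\end{proof}

\end{document}
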